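\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Walks Along Cables]{Walks Along Cables and the Colored Jones Polynomial of a Positive Braid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Armond's theorem that the $N$ lowest coefficients of the $N$-th colored Jones polynomial of a positive braid knot are $1,0,\ldots,0$. Starting from the Kauffman bracket, we write the polynomial as a sum over walks on the $(N-1)$-cable of the braid, with local weights $1$, $q$ and $1-q$. In every nonempty walk some walker passes under $N-1$ empty strands, and the theorem follows.
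\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ and an integer $N\geq 2$, let $J'_K(N)\in\mathbb{Z}[q,q^{-1}]$ be the $N$-th colored Jones polynomial, normalized to take the value $1$ on the unknot. The case $N=2$ is the Jones polynomial. In~\cite{a}, Cody Armond determined the lowest terms of $J'_K(N)$ when $K$ is a closed positive braid.

\begin{theorem}[Armond]
\label{positive}
Let the knot $K$ be the closure of a positive braid $\beta$ with $m$ strands and $n$ crossings, and put $L_N=(N-1)(n-m+1)/2$. Then for every $N\geq 2$,
$$J'_K(N)\in q^{L_N}\bigl(1+q^N\,\mathbb{Z}[q]\bigr).$$
\end{theorem}

Armond's proof starts from the quantum determinant formula of Vu Huynh and Thang L\^{e}~\cite{hl} and expands it into stacks of walks with noncommuting weights. It then needs a cancellation lemma, and a degree estimate at every crossing which is rearranged by means of linking numbers.

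We place the walkers side by side on the $(N-1)$-cable of $\beta$ instead of stacking them. Every local weight is then $1$, $q$ or $1-q$, so a power of $q$ found in one place cannot be lost in another, and it is enough to look at a single crossing of $\beta$. The only input is the definition of $J'_K(N)$ by the Kauffman bracket. No quantum groups, $q$-binomial coefficients or recoupling formulas appear.

The state sum on the cable is known. It is the form taken on a braid by a formula of Xiao-Song Lin and Zhenghan Wang~\cite[Section 3.1]{lw}, which was developed further by Stavros Garoufalidis and Martin Loebl~\cite{gl}. Up to the placement of the factor $q$, its local rules are those of Stephen Bigelow's cabled version~\cite{b} of the bowling alley of Vaughan Jones~\cite{j}. We derive it here from the definition. Two observations are shared with~\cite{a}: overpasses and underpasses are equal in number, and some crossing of $\beta$ is visited only along its lower strand. What this note adds is that on the cable these two observations suffice.

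There are other approaches to results of this kind. Abhijit Champanerkar and Ilya Kofman~\cite{ck} obtain more terms when $\beta$ contains a full twist. Armond and Oliver Dasbach~\cite{ad}, building on the degree estimates for colored trivalent graphs in~\cite{a2}, show that the tail of an $A$-adequate link depends only on its reduced all-$A$ graph. For a closed positive braid this graph is a path, which gives the pattern of coefficients in Theorem~\ref{positive} again. Roland van der Veen~\cite{v} obtains an analogue for the colored HOMFLY polynomial by comparing a state sum for $\beta$ with state sums for $2$-strand braids. The last two arguments apply more widely than ours and use more machinery.

\subsection{Plan of paper}
Section~\ref{walks} defines walks on the cable and states the formula for $J'_K(N)$. Section~\ref{bracket} derives that formula from the Kauffman bracket. Theorem~\ref{positive} is deduced in Section~\ref{posbraids}.

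\section{Walks}
\label{walks}

Fix $\beta$ and $N$ as in Theorem~\ref{positive}, and put $d=N-1$. We orient braids upward. At the positive crossing $\sigma_i$ the overstrand runs from position $i$ to position $i+1$, that is, from lower left to upper right.

Replace each strand of $\beta$ by $d$ parallel strands. The result is a positive braid $\beta^{(d)}$ with $dm$ strands and $nd^2$ crossings. Its positions fall into $m$ \emph{bands} of $d$ consecutive positions, numbered from the left. Each crossing $\sigma_i$ of $\beta$ becomes an \emph{$i$-block}, in which the $d$ strands entering in band $i$ pass over the $d$ strands entering in band $i+1$. Cutting both strands at every crossing divides $\beta^{(d)}$ into \emph{edges}.

\begin{definition}
A \emph{walk} $W$ labels each edge of $\beta^{(d)}$ by $0$ (empty) or $1$ (occupied by a walker), subject to two conditions.
\begin{itemize}
\item The labels at the top of the braid agree with those at the bottom, and band $1$ is empty there.
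\item At each crossing the labels, read from left to right, form one of the following five patterns.
\end{itemize}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & empty & full & underpass & overpass & jump\\ \hline
above & $00$ & $11$ & $10$ & $01$ & $10$\\
below & $00$ & $11$ & $01$ & $10$ & $10$\\ \hline
local weight & $1$ & $1$ & $q$ & $1$ & $1-q$\\ \hline
\end{tabular}
\end{center}
\end{definition}

Each pattern preserves the number of walkers, so this number is the same at every height. Call it $|W|$. If $W$ has $u(W)$ underpasses and $j(W)$ jumps, its \emph{weight} is
$$\wt(W)=q^{|W|+u(W)}(1-q)^{j(W)}.$$

\begin{theorem}[cf.~\cite{lw}]
\label{statesum}
With the sum taken over all walks on $\beta^{(d)}$,
$$J'_K(N)=q^{L_N}\sum_W \wt(W).$$
\end{theorem}

\begin{example}
Let $\beta=\sigma_1^3$, so that $K$ is the right-handed trefoil. For $N=2$ the only nonempty walk is $01\to10\to10\to01$. It has one walker, one underpass and one jump, so
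$$J'_K(2)=q\bigl(1+q^2(1-q)\bigr)=q+q^3-q^4.$$
For $N=3$ there are two walks with one walker and two with two walkers. They give
\begin{align*}
J'_K(3)&=q^2\bigl(1+(q^3+q^4)(1-q)+(q^6+q^7)(1-q)^2\bigr)\\
&=q^2+q^5-q^7+q^8-q^9-q^{10}+q^{11}.
\end{align*}
\end{example}

\section{The Kauffman Bracket}
\label{bracket}

We first recall the definition of $J'_K(N)$; the skein theory involved can be found in~\cite[Chapters 13 and 14]{l}. Work over $\mathbb{Q}(A)$, and put
$$t=-A^{-2},\qquad q=t^2=A^{-4}.$$
The bracket relations replace a crossingless loop by the scalar $t+t^{-1}$, and a positive braid crossing by
$$A\,\id+A^{-1}e=A(\id-te),$$
where $e$ is a cap with a cup above it. They reduce any tangle diagram with $d$ endpoints at the bottom and $d$ at the top to a linear combination of crossingless matchings. The Jones--Wenzl idempotent $f$ is one such combination, and it satisfies $Df=0$ for every matching $D$ other than the identity.

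Let $T$ be the tangle obtained from $\beta^{(d)}$ by closing bands $2,\ldots,m$ around the right side. Its closure is the $d$-cable of a diagram of $K$ with writhe $n$. By definition,
$$J'_K(N)=\bigl((-1)^dA^{d^2+2d}\bigr)^{-n}\,
\frac{\langle \text{closure of } Tf\rangle}{\langle \text{closure of } f\rangle}.$$
If $\lambda$ is the coefficient of the identity matching in $T$, then $Tf=\lambda f$, and so
\begin{equation}
\label{lambda}
J'_K(N)=t^{dn}A^{-nd^2}\lambda .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{statesum}]
We compute $\lambda$ with the usual matrix model of the bracket (see~\cite{k}).

Step 1: Let $V$ have basis $v_0,v_1$, and write $v_{ab}=v_a\otimes v_b$. Reading diagrams upward, assign to a cup the vector $\cup=v_{10}+t^{-1}v_{01}$, and to a cap the functional
$$\cap(v_{01})=1,\qquad \cap(v_{10})=t,\qquad \cap(v_{00})=\cap(v_{11})=0.$$
Their coefficient matrices
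$\left(\begin{smallmatrix}0&t^{-1}\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$
are inverse to each other, so zigzags can be straightened. A loop has the value $\cap(\cup)=t+t^{-1}$. Thus tangle diagrams act on tensor powers of $V$ compatibly with the bracket relations, a positive crossing acting as $AR$ with $R=\id-t\,({\cup}\circ{\cap})$. The map $R$ fixes $v_{00}$ and $v_{11}$, and
$$Rv_{01}=-t\,v_{10},\qquad Rv_{10}=-t\,v_{01}+(1-q)\,v_{10}.$$
Its five nonzero entries correspond to the five patterns of Section~\ref{walks}.

Step 2: A matching other than the identity joins two adjacent bottom endpoints by a cap, so it annihilates $v_0^{\otimes d}$. Hence $Tv_0^{\otimes d}=\lambda v_0^{\otimes d}$. Expand this matrix entry of $T$ as a sum over labelings of the edges by $0$ and $1$. Each of the $d(m-1)$ closing arcs has one cup and one cap, whose left legs meet the braid. Together they force the two ends of the arc to have the same label, and they contribute $t^{-1}$ if that label is $0$ and $t=t^{-1}q$ if it is $1$. The labelings that contribute are therefore exactly the walks, and
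$$\lambda=A^{nd^2}\,t^{-d(m-1)}\sum_W q^{|W|}(-t)^{u(W)+o(W)}(1-q)^{j(W)},$$
where $o(W)$ is the number of overpasses.

Step 3: As we move up the braid, the sum of the occupied positions falls by $1$ at an underpass, rises by $1$ at an overpass, and is otherwise unchanged. It is the same at the top as at the bottom, so $o(W)=u(W)$. The summand above is then $\wt(W)$, and \eqref{lambda} becomes
$$J'_K(N)=t^{d(n-m+1)}\sum_W\wt(W).$$
Since $K$ is a knot, the permutation of $\beta$ is an $m$-cycle. It is also a product of $n$ transpositions, so $n-m+1$ is even and $t^{d(n-m+1)}=q^{L_N}$.
\end{proof}

\section{Positive Braids: Proof of Theorem 1}
\label{posbraids}

The empty walk has weight $1$. Let $W$ be any other walk, so that $|W|\geq1$. We show that $u(W)\geq d$.

A \emph{level} will mean a height between two consecutive blocks, or the bottom of the braid, which we identify with the top. Let $i$ be the largest integer such that bands $1,\ldots,i$ are all empty at some level. Then $i\geq1$ because band $1$ is empty at the bottom, and $i<m$ because every level has a walker. The generator $\sigma_i$ occurs in $\beta$, since the closure of $\beta$ is connected.

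Start at a level where bands $1,\ldots,i$ are empty and move upward, continuing from the bottom if necessary, until the next block is an $i$-block. No other kind of block joins these bands to the remaining ones, so they are still empty. By the maximality of $i$, band $i+1$ contains a walker.

Thus the $d$ overstrands of this block enter it empty, and one of its understrands enters it occupied. At a crossing whose overstrand arrives empty, the pattern is $00\to00$ or $01\to10$: the overstrand stays empty and the understrand keeps its label. So the walker stays on its strand through the whole block and makes an underpass beneath each of the $d$ overstrands. This proves $u(W)\geq d$.

It follows that $|W|+u(W)\geq 1+d=N$, so $\wt(W)\in q^N\mathbb{Z}[q]$. Theorem~\ref{statesum} now gives
$$J'_K(N)\in q^{L_N}\bigl(1+q^N\,\mathbb{Z}[q]\bigr),$$
as claimed. \qed

\end{document}
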